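\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bW}{{\bf W}}
\newcommand{\tW}{\widetilde{\bf W}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\be}{{\bf e}}
\newcommand{\br}{{\bf r}}
\newcommand{\bv}{{\bf v}}
\newcommand{\by}{{\bf y}}
\DeclareMathOperator{\tr}{tr}
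\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{center}
{\Large High Dimensional Correlation Matrices:\\[4pt] A Short Proof of the CLT}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}
Many tests of independence for high dimensional data rest on the central limit theorem (CLT) of Gao, Han, Pan and Yang for linear spectral statistics (LSS) of sample correlation matrices. This paper gives a short, self-contained proof of that theorem. It covers real and complex variables with finite fourth moments and possibly different distributions, centering by the sample mean, and every limit $p/n\to c\in(0,\infty)$. We expand the characteristic polynomial exactly in Laguerre polynomials with orthogonal random coefficients. One second moment bound controls the series, and one count of cycles identifies its limit. The proof needs no martingale, no random resolvent and no earlier limit theorem for random matrices. We recover the original asymptotic covariance, and we correct the asymptotic mean printed in the 2014 preprint.

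\section{Introduction}

In many data sets the number $p$ of variables is of the same order as the number $n$ of observations, and the approximations of classical multivariate analysis break down. This paper concerns the sample correlation matrix of a random vector $(X_1,\ldots,X_p)$ with independent components in that regime.

The sample correlation matrix is unaffected by the location and scale of each variable, which makes it a natural basis for testing independence. The statistic of \cite{S2005} and the likelihood ratio statistic are both obtained by summing a function over its eigenvalues. To calibrate such tests one needs a CLT for these sums.

Random matrix theory has supplied several results of this kind. \cite{BS2004} proved the CLT for sample covariance matrices, and \cite{Jiang2004} found the limiting spectral distribution of sample correlation matrices. The CLT studied here is due to \cite{GHPY}. Their proof follows the martingale and resolvent method of Bai and Silverstein. It needs high probability bounds on the extreme eigenvalues, which go back to \cite{BY1993}, an expansion in eleven cases for products of self-normalized quadratic forms, and separate resolvent analyses of the covariance, tightness and the mean. Correlated populations were later treated by \cite{MV2017} in the Gaussian case and by \cite{YZZ2023} more generally. For identically distributed heavy-tailed data, \cite{LPXZ2024} found the optimal tail condition by means of local laws and Green function comparison. We do not consider these extensions.

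Our contribution is a simpler proof of the theorem of \cite{GHPY}. It starts from an identity
\[
\det(z\bI-\bB_n)=\sum_{k\ge0}(-1)^kU_k\,q_k(z)
\]
for the sample correlation matrix $\bB_n$. Here the $q_k$ are Laguerre polynomials, and the $U_k$ are orthogonal random variables which do not depend on $z$. The identity separates the analysis from the probability. The analysis concerns a deterministic tridiagonal matrix. The probability consists of a bound on $\E|U_k|^2$ for all $k$ and a limit theorem for fixed $k$. The normalized determinant then converges to a function without zeros, so the confinement of the eigenvalues comes out of the proof and need not be imported.

Several ideas are borrowed. The overall plan is that of \cite{BCG2022} for non-Hermitian matrices with i.i.d.\ entries: expand a determinant orthogonally, truncate inside finitely many coefficients, count cycles, and use that the limit has no zeros. They in turn draw on \cite{BZ2020} and \cite{JN1991}. \cite{FG2023} carried this plan over to the Gaussian elliptic ensembles with the Joukowski map and an exact second moment formula. For Wigner matrices, \cite{KL2026} use a related cycle expansion, resummed over matchings. The multilinearity of a determinant in rank one summands, and its link with mixed discriminants and Laguerre polynomials, are familiar from \cite{MSS2015}. Asymptotic normality of bipartite cycle sums appears in \cite{BM2018}, and the second order asymptotics of Laguerre zeros in \cite{DE2006}. What we add is the use of the above expansion for correlation matrices, and a bound on all its coefficients under a fourth moment condition (Lemmas \ref{lem:exp} and \ref{lem:L2}).

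Section 2 fixes the notation. Section 3 states the theorem and applies it to two statistics. Section 4 checks the mean against an exact finite sample formula and compares our expressions with the original ones. Section 5 concludes. Section 6 states five lemmas and deduces the theorem from them, and Section 7 proves the lemmas.

\section{Linear Spectral Statistics}

Let $\by_i=(X_{i1},\ldots,X_{in})^T$ hold the $n$ observations of the $i$th variable, and let $\be=(1,\ldots,1)^T$. Put
\[
N=n-1,\qquad \bP=\bI-\frac1n\be\be^*,\qquad \br_i=\frac{\bP\by_i}{\|\bP\by_i\|}.
\]
Thus $\bP$ is a projection of rank $N$. If $\bP\by_i=0$, let $\br_i$ be a fixed unit vector orthogonal to $\be$. The sample correlation matrix is $\bB_n=(\br_i^*\br_k)_{p\times p}$, and its eigenvalues are $\lambda_1,\ldots,\lambda_p$.

For $c>0$ write $s=\sqrt c$, $a=(1-s)^2$ and $b=(1+s)^2$. The Marchenko--Pastur law $F_c$ has density $\sqrt{(b-x)(x-a)}/(2\pi cx)$ on $[a,b]$, together with an atom $1-1/c$ at zero when $c>1$. With $c_n=p/n$, the centered LSS is
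\[
T_n(f)=\sum_{i=1}^pf(\lambda_i)-p\int f(x)\,dF_{c_n}(x).
\]

The Stieltjes transform $m(z)=m_c(z)=\int(x-z)^{-1}dF_c(x)$ is the root of
\begin{equation}\label{eq:MP}
czm^2+(z+c-1)m+1=0
\end{equation}
that vanishes at infinity. The Joukowski map
\[
z(u)=1+c+s(u+u^{-1})=(1+su)(1+s/u)
\]
sends the unit disc conformally onto the complement of $[a,b]$ in the Riemann sphere. It sends a circle $|u|=\rho<1$ to an ellipse around $[a,b]$, reversing the orientation. Substitution in (\ref{eq:MP}) shows that
\begin{equation}\label{eq:mu}
m(z(u))=-\frac{u}{s(1+su)}.
\end{equation}
For $f$ analytic near $[a,b]$ and $\rho$ close to $1$, the Chebyshev coefficients of $f$ are
\[
\hat f(l)=\frac1{2\pi\ii}\oint_{|u|=\rho}f(z(u))\,u^{l-1}du
=\frac1\pi\int_0^\pi f(1+c+2s\cos t)\cos(lt)\,dt .
\]
All contours are taken counterclockwise.

\section{Asymptotic Theory and Two Applications}

\subsection{Asymptotic Theory}

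Define
\[
\kappa_i=\frac{\E|X_{i1}-\E X_{i1}|^4}{(\E|X_{i1}-\E X_{i1}|^2)^2},\qquad
\psi_i=\frac{\E(X_{i1}-\E X_{i1})^2}{\E|X_{i1}-\E X_{i1}|^2}.
\]

\begin{thm}\label{thm}
Let the $X_{ij}$ be independent real or complex variables. For each $i$, let $X_{i1},\ldots,X_{in}$ have a common nondegenerate law, which may depend on $n$. Suppose that $p/n\to c\in(0,\infty)$ and
\begin{equation}\label{eq:hyp}
\sum_{i=1}^p\kappa_i=O(p),\qquad \max_{i\le p}\kappa_i=o(p),\qquad \frac1p\sum_{i=1}^p|\psi_i|^2\to\tau .
\end{equation}
Let $f_1,\ldots,f_r:\mathbb R\to\mathbb R$ be analytic in a neighbourhood of $[a,b]$. Then $(T_n(f_1),\ldots,T_n(f_r))$ converges in law to a Gaussian vector $(X_{f_1},\ldots,X_{f_r})$ with
\begin{align}
\E X_{f_j}&=\frac1{2\pi\ii}\oint_{|u|=\rho}f_j(z(u))\Big(\frac{cu}{1+su}-u+\frac{\tau^2u^3}{1-\tau u^2}\Big)du+f_j(0)I(c>1),\label{eq:mean}\\
\Cov(X_{f_j},X_{f_k})&=\sum_{l\ge2}l\,(1+\tau^l)\,\hat f_j(l)\hat f_k(l),\label{eq:cov}
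\end{align}
where $\rho<1$ is sufficiently close to $1$.
\end{thm}

\begin{rmk}
Condition (\ref{eq:hyp}) covers the setting of Theorem 3.1 of \cite{GHPY}. Its first two parts hold if the standardized fourth moments are bounded. They also hold for any fixed sequence of laws for which $\kappa=\lim p^{-1}\sum_{i\le p}\kappa_i$ is finite, since then $\kappa_p/p\to0$. In the real case $\tau=1$. In the complex case with $\psi_i\equiv\psi$ we have $\tau=|\psi|^2$.
\end{rmk}

\subsection{Two Applications}

If $c<1$, or if $f$ is a polynomial, expanding the bracket in (\ref{eq:mean}) gives
\begin{equation}\label{eq:series}
\E X_f=-\hat f(2)+\sum_{l\ge2}\big((-s)^l\hat f(l)+\tau^l\hat f(2l)\big).
\end{equation}
(For a polynomial and $c>1$, first shrink the contour. The residue at $u=-1/s$ cancels $f(0)$.)

Schott's statistic corresponds to $f(x)=x^2$. Here $\hat f(2)=c$ and the higher coefficients vanish, so its limit is $\mathcal N(c^2-c,\,2(1+\tau^2)c^2)$. The likelihood ratio statistic corresponds to $f(x)=\log x$ with $c<1$. Here $\hat f(l)=-(-s)^l/l$, and for real data the limit is $\mathcal N\big(\tfrac32\log(1-c)+2c,\,-2\log(1-c)-2c\big)$.

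\section{Finite sample analysis}

This section is not used in the proof. Its comparisons refer to the 2014 preprint of \cite{GHPY}.

For continuous data, exchangeability gives $\E\br_i\br_i^*=\bP/N$. Hence, exactly,
\[
\E\tr\bB_n^3=p+\frac{3p(p-1)}{N}+\frac{p(p-1)(p-2)}{N^2}.
\]
Since $\int x^3dF_{c_n}=1+3c_n+c_n^2$, it follows that $\E T_n(x^3)\to2c^3-3c$. Formula (\ref{eq:series}) gives the same value, because $\hat f(2)=3c(1+c)$ and $\hat f(3)=s^3$. The real mean printed in the preprint gives $c^2-3c$, so it has to be corrected.

The discrepancy can be located with (\ref{eq:mu}). For $\underline m=cm-(1-c)/z$ one has
\[
-\frac{m}{1+cm}=zm\underline m=\frac1{1+\underline m}-1=\frac us .
\]
In the variable $u$, the first three integrals of the printed real mean contribute $-u+u^3/(1-u^2)$ to the bracket in (\ref{eq:mean}), in agreement with our result. The last two contribute
\[
\frac{cu}{u+s}\Big(\frac{2s+(1+c)u}{(1+su)^2}-s+u\Big)\qquad\text{in place of}\qquad\frac{cu}{1+su}.
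\]
In the printed complex correction, the term containing $|\psi|^2$ contributes $c\tau u/(1-\tau u^2)$, where the factor $c$ should be absent.

The covariance needs no change. By the same substitutions, the printed kernel is
\[
\frac{\partial^2}{\partial z_1\partial z_2}\Big(-\log(1-u_1u_2)-\log(1-\tau u_1u_2)-(1+\tau)u_1u_2\Big),
\]
which gives (\ref{eq:cov}). That $\kappa$ cancels from the printed formulas was noted by \cite{LPXZ2024}.

\section{Conclusions}

The CLT for linear spectral statistics of sample correlation matrices follows from one orthogonal expansion of the characteristic polynomial. The expansion yields the mean, the covariance and the absence of outlying eigenvalues together. It also explains why the fourth moments disappear from the limit. Self-normalization removes the cycles of length one, and the limits of the longer cycles involve only second moments.

\section{Appendix: Proof of the main theorem}

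Since $\bB_n$ is invariant under shifting and rescaling each variable, we assume that $\E X_{ij}=0$ and $\E|X_{ij}|^2=1$. Note that $\kappa_i\ge1$. Throughout, $n$ is large, $K$ denotes constants independent of $n$, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $(x)_k=x(x-1)\cdots(x-k+1)$.

\subsection{Lemmas}

The first lemma collects what we need about a single variable. Put
\[
\epsilon_n=\Big(\max_i\frac{\kappa_i}{n}\Big)^{1/5}\to0,\qquad
\mathcal E_i=\{\|\bP\by_i\|^2\ge(1-2\epsilon_n)n\},\qquad
\bW_i=\Big(\br_i\br_i^*-\frac{\bP}{N}\Big)I(\mathcal E_i).
\]
Let $\tX_{ij}$ be $X_{ij}I(|X_{ij}|\le\log n)$ minus its mean, so that
\begin{equation}\label{eq:trunc}
|\tX_{ij}|\le2\log n,\qquad \E|\tX_{ij}|^2\le1,\qquad \E|X_{ij}-\tX_{ij}|^2\le\kappa_i/\log^2n .
\end{equation}
Let $\tW_i$ be the $n\times n$ matrix with zero diagonal and $(j,j')$ entry $n^{-1}\tX_{ij}\overline{\tX_{ij'}}$ for $j\ne j'$.

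\begin{lem}\label{lem:row}
{\rm(a)} The event $\mathcal E=\bigcap_i\mathcal E_i$ has probability tending to one.

{\rm(b)} $\sum_i\E\|\bW_i-\tW_i\|^2=o(n)$.

{\rm(c)} There are numbers $\sigma_n\to1$ and random Hermitian matrices $\bG_i$ such that
\[
\E|\tr\bW_i\bM|^2\le\sigma_nn^{-2}\,\E|\tr\bG_i\bM|^2
\]
for every deterministic complex matrix $\bM$. The entries of $\bG_i$ on and above the diagonal are independent and centered, with variance $4\kappa_i$ on the diagonal and $1$ above it.

{\rm(d)} If $\bA$ is $\bW_i$ or $\tW_i$, then $\tr\bA=0$, $\E\bA=0$, and for every deterministic $\bM$,
\[
\E\|\bA\bM\|^2\le N^{-1}\|\bM\|^2,\qquad \E|\tr\bA\bM|^2\le K\kappa_in^{-2}\|\bM\|^2 .
\]
\end{lem}

For $n\times n$ matrices $\bA_i$ indexed by a finite set $S$, define the mixed discriminant
\begin{align}
D_S(\bA)&=\sum_{\pi}\sgn(\pi)\prod_{\text{cycles }(i_1\cdots i_l)\text{ of }\pi}\tr(\bA_{i_1}\cdots\bA_{i_l})\label{eq:D1}\\
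&=\sum_{\pi}\sgn(\pi)\sum_{j}\ \prod_{i\in S}\bA_i(j_i,j_{\pi(i)}),\label{eq:D2}
\end{align}
with $D_\emptyset=1$. Here $\pi$ runs over the permutations of $S$, and $j$ over the \emph{injective} maps $S\to\{1,\ldots,n\}$. To see that the two lines agree, expand the traces. This gives (\ref{eq:D2}) with all maps $j$ allowed. For fixed $j$ the sum over $\pi$ is $\det[\bA_i(j_i,j_k)]_{i,k\in S}$, which has two equal columns unless $j$ is injective.

Let $d=\min(p,N)$. For $0\le k\le d$ define
\[
U_k=\sum_{S\subset\{1,\ldots,p\},\,|S|=k}D_S(\bW),\qquad
q_k(z)=\sum_{l=0}^{d-k}\binom{p-k}{l}\frac{(N-k)_l}{(-N)^l}\,z^{p-k-l}.
\]

\begin{lem}\label{lem:exp}
On $\mathcal E$, we have $\det(z\bI-\bB_n)=\sum_{k=0}^d(-1)^kU_k\,q_k(z)$.
\end{lem}

We normalize the two factors by setting
\[
\beta_k=\frac{\sqrt{(p-k)(N-k)}}{N},\qquad
V_{nk}=\frac{(-1)^kU_k}{\beta_0\cdots\beta_{k-1}},\qquad
\phi_{nk}(u)=\beta_0\cdots\beta_{k-1}\frac{q_k(z(u))}{q_0(z(u))}.
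\]
The next lemma is deterministic.

\begin{lem}\label{lem:lag}
{\rm(a)} The zeros of the polynomial $q_0(z)/z^{p-d}$ lie in $[a-o(1),b+o(1)]$.

{\rm(b)} Fix $\rho<1$. There are $K$ and $\theta<1$ such that, for $1\le k\le d$, the function $\phi_{nk}$ is analytic and bounded by $K\theta^k$ on $|u|\le\rho$. For fixed $k$, $\phi_{nk}(u)\to u^k$ uniformly on that disc.

{\rm(c)} Locally uniformly in $z=z(u)\in\mathbb C\setminus([a,b]\cup\{0\})$,
\[
R_n(u):=\Big(\frac{q_0'(z)}{q_0(z)}+p\,m_{c_n}(z)\Big)z'(u)\longrightarrow\frac{u}{1-u^2}-\frac{cu}{1+su}.
\]
\end{lem}

\begin{lem}\label{lem:L2}
For $1\le k\le d$, we have $\E|V_{nk}|^2\le K(k+1)^2\sigma_n^k$, with $K$ independent of $k$.
\end{lem}

Let $\xi_2,\xi_3,\ldots$ be independent centered real Gaussian variables with variances $v_l=(1+\tau^l)/l$. Almost surely,
\[
\Phi(u)=\exp\Big(-\sum_{l\ge2}\xi_lu^l-\frac12\sum_{l\ge2}v_lu^{2l}\Big)=1+\sum_{k\ge1}V_ku^k
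\]
is analytic and has no zeros in the unit disc.

\begin{lem}\label{lem:fd}
For fixed $k$, the vector $(V_{n1},\ldots,V_{nk})$ converges in law to $(V_1,\ldots,V_k)$.
\end{lem}

\subsection{Proof of Theorem \ref{thm}}

Put $\Phi_n(u)=\det(z(u)\bI-\bB_n)/q_0(z(u))$. The matrix $\bB_n$ has rank at most $d$, so the factor $z^{p-d}$ cancels. By Lemma \ref{lem:lag}(a), $\Phi_n$ is analytic on any given disc $|u|\le\rho<1$ for large $n$.

\begin{prop}\label{prop}
For every $\rho<1$, $\Phi_n$ converges in law to $\Phi$ in the supremum norm on $|u|\le\rho$.
\end{prop}

\begin{proof}
On $\mathcal E$, Lemma \ref{lem:exp} gives $\Phi_n=1+\sum_{k=1}^dV_{nk}\phi_{nk}$. For fixed $L$, Lemmas \ref{lem:lag}(b) and \ref{lem:fd} show that the part with $k\le L$ converges in law to the Taylor polynomial of $\Phi$ of degree $L$. These polynomials converge to $\Phi$ almost surely as $L\to\infty$. By Lemmas \ref{lem:lag}(b) and \ref{lem:L2},
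\[
\limsup_{n\to\infty}\E\sup_{|u|\le\rho}\Big|\sum_{L<k\le d}V_{nk}\phi_{nk}(u)\Big|\le K\sum_{k>L}(k+1)\theta^k,
\]
which tends to zero as $L\to\infty$. Since $\Prob(\mathcal E)\to1$, the proposition follows.
\end{proof}

Choose $\rho<1$ so close to $1$ that $f_1,\ldots,f_r$ are analytic on and inside the ellipse $\mathcal C=\{z(u):|u|=\rho\}$, and that $0$ is outside $\mathcal C$ if $c\ne1$. Fix $\rho'\in(\rho,1)$. By Proposition \ref{prop}, with probability tending to one $\Phi_n$ has no zero in $|u|\le\rho'$. On this event all eigenvalues of $\bB_n$, apart from $p-d$ zero eigenvalues, lie inside $\mathcal C$.

If $c<1$, then $p=d$. If $c=1$, the origin is inside $\mathcal C$. If $c>1$, the origin contributes $(p-N)f(0)-(p-n)f(0)=f(0)$ to $T_n(f)$. Hence, for $f\in\{f_1,\ldots,f_r\}$, Cauchy's formula gives
\begin{align*}
T_n(f)-f(0)I(c>1)&=\frac1{2\pi\ii}\oint_{\mathcal C}f(z)\Big(\sum_{i=1}^p\frac1{z-\lambda_i}+p\,m_{c_n}(z)\Big)dz\\
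&=-\frac1{2\pi\ii}\oint_{|u|=\rho}f(z(u))\Big(\frac{\Phi_n'(u)}{\Phi_n(u)}+R_n(u)\Big)du .
\end{align*}
The integral of $f(z(u))\Phi'(u)/\Phi(u)$ is continuous in $\Phi$ at every analytic function without zeros in $|u|\le\rho'$. By Proposition \ref{prop} and Lemma \ref{lem:lag}(c), the right side therefore converges in law, jointly for $f_1,\ldots,f_r$, to
\[
\frac1{2\pi\ii}\oint_{|u|=\rho}f(z(u))\Big(\sum_{l\ge2}l\xi_lu^{l-1}+\frac{u^3}{1-u^2}+\frac{\tau^2u^3}{1-\tau u^2}-\frac{u}{1-u^2}+\frac{cu}{1+su}\Big)du .
\]
The random part is $\sum_{l\ge2}l\hat f(l)\xi_l$, which gives (\ref{eq:cov}). The remaining terms give (\ref{eq:mean}). \qed

\section{Supplementary: Proofs of the Lemmas}

\subsection{Proof of Lemma \ref{lem:row}}

We drop the index $i$ where possible.

(a) We have $\|\bP\by\|^2=\|\by\|^2-|\be^*\by|^2/n$. For $t\ge0$, $\E e^{-t|X_{ij}|^2}\le1-t+t^2\kappa/2$. The exponential Markov inequality with $t=\epsilon_n/\kappa$ gives
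\[
\Prob\big(\|\by\|^2\le(1-\epsilon_n)n\big)\le e^{-n\epsilon_n^2/(2\kappa)}\le\frac{8\kappa^2}{n^2\epsilon_n^4}\le\frac{8\epsilon_n\kappa}{n}.
\]
Also $\E|\be^*\by|^4\le n\kappa+3n^2\le4n^2$, so $\Prob(|\be^*\by|^2>\epsilon_nn^2)\le4/(n\epsilon_n)^2$. Since $\epsilon_n\ge n^{-1/5}$, summing over $i$ gives $\sum_i\Prob(\mathcal E_i^c)\to0$.

(b) Using $|\br^*\by|=\|\bP\by\|$ in the second line and (\ref{eq:trunc}) in the third, we find
\begin{align*}
\E\|\bW-\br\br^*\|^2&\le N^{-1}+\Prob(\mathcal E_i^c),\\
\E\|\br\br^*-n^{-1}\by\by^*\|^2&=1-2n^{-1}\E\|\bP\by\|^2+n^{-2}\E\|\by\|^4=(\kappa+1)/n,\\
\E\|n^{-1}\by\by^*-\tW\|^2&\le\kappa/n+4\kappa/\log^2n .
\end{align*}
Each right side sums over $i$ to $o(n)$.

(c) Let $\bM_0=\bP\bM\bP-N^{-1}\tr(\bP\bM)\bP$. Then $\tr\bM_0=0$, and on $\mathcal E_i$ we have $\tr\bW\bM=\by^*\bM_0\by/\|\bP\by\|^2$. Expanding the square gives
\[
\E|\by^*\bM_0\by|^2=Q(\bM_0)+(\kappa-2-|\psi|^2)\|\diag\bM_0\|^2,
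\]
where
\[
Q(\bM)=\|\bM\|^2+|\psi|^2\tr(\bM\overline{\bM})
=(1+|\psi|^2)\Big\|\frac{\bM+\bM^T}2\Big\|^2+(1-|\psi|^2)\Big\|\frac{\bM-\bM^T}2\Big\|^2 .
\]
The map $\bM\mapsto\bM_0$ is an orthogonal projection that commutes with transposition. Hence $Q(\bM_0)\le Q(\bM)$.

The diagonal of $\bM_0$ is that of $\bP\bM\bP$ with its average subtracted. Moreover, $\bM-\bP\bM\bP=n^{-1}\be\be^*\bM+n^{-1}\bP\bM\be\be^*$, and the diagonal of each of these two terms has norm at most $\|\bM\|/\sqrt n$. Thus
\[
\|\diag\bM_0\|^2\le\|\diag\bP\bM\bP\|^2\le2\|\diag\bM\|^2+8\|\bM\|^2/n .
\]
Put $\sigma_n=(1+8\epsilon_n^5)/(1-2\epsilon_n)^2$ and $\omega=|\psi|^2/(1+8\epsilon_n^5)\in[0,1]$. Since $\kappa/n\le\epsilon_n^5$ and $2+2\kappa\le4\kappa$, these bounds give
\begin{equation}\label{eq:form}
\E|\tr\bW\bM|^2\le\frac{\sigma_n}{n^2}\Big(\sum_{j\ne j'}\big(|M_{jj'}|^2+\omega M_{jj'}\overline{M_{j'j}}\big)+4\kappa\sum_j|M_{jj}|^2\Big).
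\end{equation}
Take $\bG$ Gaussian with the stated variances and with $\E\,\bG(j,j')^2=\omega$ for $j\ne j'$. Then the bracket equals $\E|\tr\bG\bM|^2$.

(d) Both matrices are Hermitian and traceless. The means $\E\bW$ and $\E\bW^2$ are invariant under permutations of the coordinates and annihilate $\be$, so they are multiples of $\bP$. Since $\tr\bW=0$ and $\tr\bW^2\le1$, we get $\E\bW=0$ and $\E\bW^2\le\bI/N$. By independence, $\E\tW=0$ and $\E\tW^2$ is diagonal with entries at most $1/n$. The first inequality now follows from $\E\|\bA\bM\|^2=\tr\bM^*(\E\bA^2)\bM$. The second follows from (\ref{eq:form}) for $\bW$. For $\tW$, expanding the square gives the bound $2n^{-2}\|\bM\|^2$. \qed

\subsection{Proof of Lemma \ref{lem:exp}}

Suppose that $D$ has $k$ arguments, each satisfying $\bA_i\bP=\bA_i$. Adjoining the argument $\bP$ then multiplies $D$ by $N-k$. Indeed, in (\ref{eq:D1}) the new index is either a fixed point, which gives the factor $\tr\bP=N$, or is inserted in a cycle after one of the $k$ old indices, which only changes the sign.

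By (\ref{eq:D1}), the principal minor of $\bB_n$ indexed by a set $T$ is $D_T$ evaluated at the matrices $\br_i\br_i^*$. On $\mathcal E$ these matrices equal $\bW_i+\bP/N$. By multilinearity the minor is
\[
\sum_{S\subset T}D_S(\bW)\,\frac{(N-|S|)_{|T|-|S|}}{N^{|T|-|S|}}.
\]
Minors of order greater than $d$ vanish. Hence $\det(z\bI-\bB_n)$ is obtained by multiplying this expression by $(-1)^{|T|}z^{p-|T|}$ and summing over $|T|\le d$. A set $S$ of size $k$ lies in $\binom{p-k}{l}$ sets $T$ of size $k+l$, so the coefficient of $D_S(\bW)$ is $(-1)^kq_k(z)$. \qed

\subsection{Proof of Lemma \ref{lem:lag}}

The polynomial $q_k$ is the monic multiple of the Laguerre polynomial $L_{p-k}^{(N-p)}(Nz)$. With $\alpha_k=(p+N-2k+1)/N$, the Laguerre recurrence and differential equation \citep[Section 5.1]{Szego} read
\begin{gather}
q_{k-1}=(z-\alpha_k)q_k-\beta_k^2q_{k+1}\qquad(1\le k\le d),\label{eq:rec}\\
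zq_0''+(n-p-Nz)q_0'+Np\,q_0=0.\label{eq:ode}
\end{gather}
The last term of (\ref{eq:rec}) is absent for $k=d$, as $\beta_d=0$. Both identities hold for either sign of $N-p$, and can be checked by comparing coefficients.

Let $\bJ$ be the symmetric tridiagonal matrix with diagonal $\alpha_1,\ldots,\alpha_d$ and off-diagonal $\beta_1,\ldots,\beta_{d-1}$. By (\ref{eq:rec}) and $q_d=z^{p-d}$, we have $q_0=z^{p-d}\det(z\bI-\bJ)$ and
\begin{equation}\label{eq:J}
(z\bI-\bJ)\boldsymbol\phi=(\beta_0,0,\ldots,0)^T,\qquad\text{where }\boldsymbol\phi=(\phi_{n1},\ldots,\phi_{nd})^T,\quad z=z(u).
\end{equation}

(a) Put $x_k^\pm=(\sqrt{p-k}\pm\sqrt{N-k})^2/N$. Then $x_k^+$ decreases with $k$, $x_k^-$ is nondecreasing, and
\[
\alpha_k\pm(\beta_{k-1}+\beta_k)=\tfrac12(x_{k-1}^\pm+x_k^\pm).
\]
By Gershgorin's theorem, the spectrum of $\bJ$ lies in $[x_0^-,x_0^+]$. These endpoints tend to $a$ and $b$.

(b) Fix $\rho_1\in(\rho,1)$. By (a), the operator norm of $(z(u)\bI-\bJ)^{-1}$ is at most $K$ on $|u|\le\rho_1$. By (\ref{eq:J}), all the $\phi_{nk}$ are analytic and bounded by $K$ there. Since $q_k/q_0\sim z^{-k}$ at infinity, $\phi_{nk}$ has a zero of order $k$ at $u=0$. Schwarz's lemma gives $|\phi_{nk}|\le K(\rho/\rho_1)^k$ on $|u|\le\rho$.

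Next let $\bv=(u,u^2,\ldots,u^d)^T$. By (\ref{eq:J}), the $k$th coordinate of $(z\bI-\bJ)(\bv-\boldsymbol\phi)$ is
\[
(s-\beta_{k-1})u^{k-1}+(1+c-\alpha_k)u^k+(s-\beta_k)u^{k+1}.
\]
On $|u|\le\rho$ this is bounded by $K\rho^{k-1}$, and for fixed $k$ it tends to zero uniformly. Dominated convergence and the bound on $(z\bI-\bJ)^{-1}$ give $\|\bv-\boldsymbol\phi\|\to0$ uniformly.

(c) Put $g=q_0'/q_0$ and $h=-p\,m_{c_n}$. Equations (\ref{eq:ode}) and (\ref{eq:MP}) become
\begin{align*}
zg^2+(n-p-nz)g+np&=p-z(g+g'),\\
zh^2+(n-p-nz)h+np&=0.
\end{align*}
By (a), $g/n$ is locally bounded on $\mathbb C\setminus([a,b]\cup\{0\})$, and hence so is $g'/n$. Divide the first equation by $n^2$. Any subsequential limit of $-g/p$ then solves (\ref{eq:MP}) and vanishes at infinity, so it equals $m$. By Montel's theorem, $g/n\to-cm$ and $g'/n\to-cm'$ locally uniformly. Also $h/n\to-cm$. Subtracting the two equations gives
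\[
g-h=\frac{p-z(g+g')}{z(g+h)+n-p-nz}\longrightarrow\frac{c(1+zm+zm')}{1-c-z-2czm}.
\]
By (\ref{eq:mu}), the last denominator is $s(u-u^{-1})=uz'(u)\ne0$, and
\[
c(1+zm)=-su,\qquad czm'=\frac{u(u+s)}{(1+su)(1-u^2)}.
\]
Therefore
\[
R_n(u)\to-s+\frac{u+s}{(1+su)(1-u^2)}=\frac u{1-u^2}-\frac{cu}{1+su},
\]
as claimed. \qed

\subsection{Proof of Lemma \ref{lem:L2}}

The $\bW_i$ are independent and centered, and $D_S$ is linear in each argument. Hence the variables $D_S(\bW)$ for different $S$ are orthogonal.

Take the matrices $\bG_i$ of Lemma \ref{lem:row}(c) independent of each other and of the data. When its other arguments are held fixed, $D_S$ has the form $\tr\bW_i\bM$. Replacing the arguments one at a time, we get
\begin{equation}\label{eq:compare}
\E|U_k|^2=\sum_{|S|=k}\E|D_S(\bW)|^2\le\sigma_n^kn^{-2k}\sum_{|S|=k}\E|D_S(\bG)|^2 .
\end{equation}

Represent the term $(\pi,j)$ of (\ref{eq:D2}) by the graph with an arrow labelled $i$ from $j_i$ to $j_{\pi(i)}$, for each $i\in S$. Since $j$ is injective, this graph is a disjoint union of directed cycles, and it determines $(\pi,j)$. Two terms of $D_S(\bG)$ are orthogonal unless, for each $i$, they use the same entry of $\bG_i$ up to transposition. In that case their graphs differ only by reversing some cycles.

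So a term whose permutation has fixed point set $T$ and $\nu$ further cycles is correlated with at most $2^\nu$ terms. Each of these covariances has modulus at most $\prod_{i\in T}4\kappa_i$. The sum of $2^{\#\text{cycles}}$ over all permutations of $l$ objects is $(l+1)!$. Hence
\[
\E|D_S(\bG)|^2\le(n)_k\sum_{T\subset S}(k-|T|+1)!\prod_{i\in T}4\kappa_i .
\]
Let $\bar\kappa=p^{-1}\sum_i\kappa_i=O(1)$. Maclaurin's inequality states that $\sum_{|T|=t}\prod_{i\in T}\kappa_i\le\binom pt\bar\kappa^t$, where $T$ runs over subsets of $\{1,\ldots,p\}$. Therefore
\[
\sum_{|S|=k}\E|D_S(\bG)|^2\le(n)_k\sum_{t=0}^k(k-t+1)!\binom{p-t}{k-t}\binom pt(4\bar\kappa)^t\le(k+1)(n)_k(p)_k\,e^{4\bar\kappa}.
\]
Insert this in (\ref{eq:compare}) and divide by $(\beta_0\cdots\beta_{k-1})^2=(p)_k(N)_kN^{-2k}$. The lemma follows, because $(n)_k/(N)_k=n/(n-k)\le k+1$ for $k\le N$. \qed

\subsection{Proof of Lemma \ref{lem:fd}}

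In this proof $k$ is fixed, and constants may depend on it.

\medskip\noindent\textbf{Step 1: Replacing $\bW_i$ by $\tW_i$.}
Let $|S|=k$. By telescoping, $D_S(\bW)-D_S(\tW)$ is a sum over $i_0\in S$ of terms $D_S(\bA)$, in which $\bA_{i_0}=\bW_{i_0}-\tW_{i_0}$ and each other $\bA_i$ is $\bW_i$ or $\tW_i$. All these matrices are traceless, so only permutations without fixed points contribute to (\ref{eq:D1}). Write a cycle as $(i_1\cdots i_l)$, where $l\ge2$ and $i_0$ comes last if it occurs. Lemma \ref{lem:row}(d), applied conditionally, gives
\[
\E|\tr\bA_{i_1}\cdots\bA_{i_l}|^2\le K\kappa_{i_1}n^{-2}\,\E\|\bA_{i_2}\cdots\bA_{i_l}\|^2\le K\kappa_{i_1}n^{-l}\,\E\|\bA_{i_l}\|^2 .
\]
Different cycles are independent, and $\E\|\bA_i\|^2\le1$ for $i\ne i_0$. The differences $D_S(\bW)-D_S(\tW)$ for different $S$ are again orthogonal. Hence, by Lemma \ref{lem:row}(b),
\[
\E\Big|U_k-\sum_{|S|=k}D_S(\tW)\Big|^2\le Kn^{-k}\Big(\sum_i\kappa_i\Big)^{k-1}\sum_i\E\|\bW_i-\tW_i\|^2\to0 .
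\]
Both $\beta_0\cdots\beta_{k-1}$ and $c_n^{k/2}$ tend to $s^k$. It therefore suffices to prove the lemma for $\widetilde V_{nk}=(-1)^kc_n^{-k/2}\sum_{|S|=k}D_S(\tW)$.

\medskip\noindent\textbf{Step 2: Cycle sums.}
Consider the complete bipartite graph on the $p$ variable indices $i$ and the $n$ sample indices $j$. Give the arrow $j\to i$ the weight $(pn)^{-1/4}\tX_{ij}$, and the arrow $i\to j$ the conjugate weight. For $l_1,\ldots,l_\nu\ge2$, let $C_{l_1\ldots l_\nu}$ be the sum, over ordered $\nu$-tuples of vertex-disjoint directed simple cycles of lengths $2l_1,\ldots,2l_\nu$, of the product of all their weights. This sum is real, since reversing the cycles conjugates it.

As $\tW_i$ has zero diagonal, only permutations without fixed points contribute to (\ref{eq:D2}). The arrows $j_i\to i\to j_{\pi(i)}$ identify the triples $(S,\pi,j)$ with the sets of disjoint directed cycles of total length $2k$. If there are $\nu$ cycles, then $(-1)^k\sgn\pi=(-1)^\nu$. Thus
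\begin{equation}\label{eq:cyc}
\widetilde V_{nk}=\sum_{\nu\ge1}\frac{(-1)^\nu}{\nu!}\sum_{l_1+\cdots+l_\nu=k}C_{l_1\ldots l_\nu}.
\end{equation}

\medskip\noindent\textbf{Step 3: Mixed moments.}
Expand the expectation of a fixed product of such sums $C$. Each term is indexed by a list of cycles, of total length $2L$, say. Let the union of these cycles, viewed as a simple undirected graph, have $v$ vertices and $e$ edges. The term vanishes unless every edge is used at least twice, and every vertex has degree at least two. So only terms with $v\le e\le L$ matter. There are $O(n^{L-1})$ terms with $v<L$. By (\ref{eq:trunc}) each is $O(n^{-L}\log^{2L}n)$, so their sum tends to zero.

If $v=L$, every degree is two and every edge is used exactly twice. The cycles then coincide in pairs, up to direction, and different pairs are vertex-disjoint. Two cycles from the same factor $C$ cannot be paired, because they are disjoint.

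There are $(p)_l(n)_l/l$ directed cycles $\gamma$ of length $2l$, and the partner of $\gamma$ is either its reversal or $\gamma$ itself. One pair therefore contributes
\[
(pn)^{-l}\sum_\gamma\Big(\prod_{i\in\gamma}\big(\E|\tX_{i1}|^2\big)^2+\prod_{i\in\gamma}\big|\E\tX_{i1}^2\big|^2\Big)\longrightarrow\frac{1+\tau^l}{l}=v_l ,
\]
where the products run over the $l$ variable indices on $\gamma$. Indeed, the factors lie in $[0,1]$, and by (\ref{eq:hyp}) and (\ref{eq:trunc}) their averages over $i$ tend to $1$ and $\tau$ respectively. Requiring different pairs to be disjoint removes only a fraction $O(1/n)$ of the choices. Consequently the mixed moment converges to
\begin{equation}\label{eq:pair}
\sum_{\text{pairings}}\ \prod_{\text{pairs}}v_l ,
\end{equation}
where each pair joins two equal indices $l$ belonging to different factors.

\medskip\noindent\textbf{Step 4: The limit.}
Expression (\ref{eq:pair}) is the diagram formula for Wick products \citep[Chapter 3]{Janson}. We recall its derivation. For a finitely supported sequence $x=(x_2,x_3,\ldots)$, put
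\[
H(x)=\exp\sum_l\big(x_l\xi_l-\tfrac12v_lx_l^2\big),\qquad
H_{l_1\ldots l_\nu}(\xi)=\partial_{x_{l_1}}\cdots\partial_{x_{l_\nu}}H(0).
\]
The latter are polynomials in $\xi=(\xi_2,\xi_3,\ldots)$, and $H_l(\xi)=\xi_l$. Differentiating the Gaussian identity
\[
\E\prod_tH(x^{(t)})=\exp\sum_{t<t'}\sum_lv_l\,x_l^{(t)}x_l^{(t')}
\]
at zero shows that their mixed moments are exactly (\ref{eq:pair}).

Thus all mixed moments of the $C_{l_1\ldots l_\nu}$ converge to those of the $H_{l_1\ldots l_\nu}(\xi)$. In particular, $(C_2,\ldots,C_k)$ converges in law to the Gaussian vector $(\xi_2,\ldots,\xi_k)$ by the method of moments. Expanding the square also shows that
\[
\E\big(C_{l_1\ldots l_\nu}-H_{l_1\ldots l_\nu}(C_2,C_3,\ldots)\big)^2\to0 .
\]
Hence the $C_{l_1\ldots l_\nu}$ converge jointly in law to the $H_{l_1\ldots l_\nu}(\xi)$. By Taylor's formula, the limit of (\ref{eq:cyc}) is the coefficient of $u^k$ in $H(-u^2,-u^3,\ldots)=\Phi(u)$, which is $V_k$. \qed

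\end{document}
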